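# A short proof of Marx's approximation theorem for the coalescing Wasserstein diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marx proved that smooth particle systems with short-range interaction converge, along subsequences, to Konarovskyi's coalescing diffusion on the Wasserstein space. We give a short proof that uses only textbook stochastic calculus and weak convergence. The covariance operator of the smooth system has norm at most 3, and the non-constant Haar coefficients of a monotone martingale are non-negative martingales. These two facts give tightness. A symmetry argument then identifies the limit. The proof also allows joint limits in the two smoothing parameters, and it replaces the moment hypothesis by a weaker condition that we show is necessary.

## 1. Introduction

### 1.1 The theorem

Fix $T>0$. Let $H=L_2(0,1)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $H^\uparrow$ be the closed cone of elements with a non-decreasing representative. We write $|I|$ for Lebesgue measure.

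Put $\mathbb X=L_2((0,1);C[0,T])$, and for $y\in\mathbb X$ write $Y(t)=y(\cdot,t)$. Then $Y$ is continuous in $H$ by dominated convergence, and $\sup_t\|Y(t)\|\le\|y\|_{\mathbb X}$. Hence
$$\mathbb X^\uparrow=\{y\in\mathbb X: Y(t)\in H^\uparrow\text{ for all }t\}$$
is closed.

For each $\sigma>0$, let $\varphi_\sigma$ be an even Lipschitz function with $|\varphi_\sigma|\le1$, equal to $1$ on $[0,\sigma/3]$ and to $0$ on $[\sigma/2,\infty)$. Let $w$ be a Brownian sheet with its augmented filtration, and let $g\in H^\uparrow$, taken càdlàg. For $\sigma,\varepsilon>0$ consider
$$
y(u,t)=g(u)+\int_0^t\!\!\int_0^1\frac{\varphi_\sigma(y(u,s)-y(v,s))}{\varepsilon+\int_0^1\varphi_\sigma^2(y(u,s)-y(v',s))\,dv'}\,w(dv,ds).\tag{1}
$$

The limit process is described by the following properties, in which $\mathcal F_t=\sigma(Y(s):s\le t)$.

- **(C1)** $Y(0)=g$.
- **(C2)** $Y$ is a continuous square-integrable $H^\uparrow$-valued $(\mathcal F_t)$-martingale.
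- **(C3)** Almost surely, for every $t>0$, $y(\cdot,t)$ is a right-continuous step function with finitely many steps. At $u=0,1$ it is extended by continuity.
- **(C4)** Almost surely, $u\mapsto y(u,\cdot)$ is càdlàg from $(0,1)$ to $C[0,T]$. For every $u\in(0,1)$, $y(u,\cdot)$ is a continuous square-integrable $(\mathcal F_t)$-martingale. Almost surely, for all $u,v\in(0,1)$ and $0\le s\le t\le T$, $y(u,s)=y(v,s)$ implies $y(u,t)=y(v,t)$.
- **(C5)** For all $u,v\in(0,1)$,
$$\langle y(u,\cdot),y(v,\cdot)\rangle_t=\int_0^t\frac{\mathbf 1_{\{\tau_{u,v}\le s\}}}{m(u,s)}\,ds,$$
where $m(u,s)=|\{v':y(v',s)=y(u,s)\}|$ and $\tau_{u,v}=\inf\{t:y(u,t)=y(v,t)\}\wedge T$.

Define
$$\Lambda(g)=\int_0^1\frac{|g(u)|}{\sqrt{u\wedge(1-u)}}\,du .$$
By Hölder's inequality, $\Lambda(g)<\infty$ whenever $g\in L_p$ for some $p>2$.

**Theorem A.** *Let $g\in H^\uparrow$ with $\Lambda(g)<\infty$.*

**(a)** *For all $\sigma,\varepsilon>0$, equation (1) has a unique adapted solution $y_{\sigma,\varepsilon}\in L_2(\Omega;\mathbb X)$. It lies in $\mathbb X^\uparrow$ almost surely.*

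**(b)** *The family $(y_{\sigma,\varepsilon})_{\sigma,\varepsilon>0}$ is tight in $\mathbb X$.*

**(c)** *If $\sigma_n\to0$, $\varepsilon_n^2/\sigma_n\to0$ and $y_{\sigma_n,\varepsilon_n}\Rightarrow y$ in $\mathbb X$, then $y$ has a version satisfying (C1)–(C5).*

**(d)** *There is a sequence $\varepsilon_j\to0$ such that $y_{\sigma,\varepsilon_j}$ converges in law to some $y_\sigma$ for every $\sigma\in\mathbb Q\cap(0,1]$. The family $(y_\sigma)$ is tight, and each of its limit points as $\sigma\to0$ has a version satisfying (C1)–(C5).*

**Theorem B.** *If $g\in H^\uparrow$ and some process satisfies (C1)–(C5), then $\Lambda(g)<\infty$.*

### 1.2 Previous work

A process satisfying (C1)–(C5) is called a modified massive Arratia flow. Konarovskyi constructed it from finite coalescing systems, first for $g(u)=u$ [2] and then for $g\in L_p$ with $p>2$ [3]. Marx [5] introduced equation (1), adapting an idea of Dorogovtsev. His main theorem (Theorem 1.4 in the arXiv version) consists of parts (a) and (d) above, for smooth $\varphi_\sigma$ and $g\in L_p$, $p>2$.

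I know of no other proof of that theorem. Konarovskyi [4] gives another way to identify limits of monotone martingales, again under a $2+\delta$ moment condition. It uses the fact that the approximating covariances are projections, which fails for (1). In [3], [4] and [5], tightness rests on tail estimates for the mass of a particle.

### 1.3 What is new

The main contribution is the simpler proof.

| Task | Proof in [5] | Proof here |
|---|---|---|
| A priori bound | Mass tail estimate by case analysis, then inverse moments of order $\beta>1$ | Covering bound and Itô's formula for $Z^3$ |
| Tightness | Three conditions, using Simon's and Aldous' criteria | Truncation of the Haar series |
| Limit $\varepsilon\to0$ | Separate martingale problem for $y_\sigma$ | Diagonal argument |
| Brackets of the limit | Two more tightness proofs in $L_1([0,1]^2;C[0,T])$ and a second case analysis | Itô's formula for $e^{-Z/\eta}$ and Lemma 2 |
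| Càdlàg version | Quoted from [3, Proposition 2.3] | Proved in Section 6 |

The joint limit (c) and the sharp condition $\Lambda(g)<\infty$ also appear to be new. For example, let
$$g_\alpha(u)=(1-u)^{-1/2}\,(4-\log(1-u))^{-\alpha}.$$
Theorem A covers $g_2$, which lies in no $L_p$ with $p>2$. Theorem B excludes $g_1$, which lies in $L_2$. As in [5], convergence is along subsequences, and uniqueness in law of the limit is not claimed.

Several ingredients are borrowed. Section 3 is Marx's existence argument in condensed form. The idea that vanishing brackets inside a cluster force the masses to converge is also his. Recovering particles from an $H^\uparrow$-valued martingale follows the approach of [3]. The covering argument in Lemma 1 is classical in kernel regression [1, 6]. No result of these papers is assumed below.

## 2. Two deterministic lemmas

Given $\sigma,\varepsilon>0$ and $f\in H$, set
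$$
k_u(v)=\varphi_\sigma(f(u)-f(v)),\qquad m_u=\|k_u\|^2,\qquad a_u=\frac{k_u}{\varepsilon+m_u},\qquad Ah=\int_0^1h(u)\,a_u\,du .
$$
Thus $k_u(v)=k_v(u)$, $m_u\le1$, and $\|a_u\|^2\le\min(1/m_u,\,1/\varepsilon)$.

For any $k,k'\in H$, put $b=\varepsilon+\|k\|^2$ and $b'=\varepsilon+\|k'\|^2$. Then
$$
\frac{\|k-k'\|^2}{bb'}=\Big\|\frac kb-\frac{k'}{b'}\Big\|^2+\varepsilon\Big(\frac1b-\frac1{b'}\Big)^2,\tag{2}
$$
since both sides equal $1/b+1/b'-2\big((k,k')+\varepsilon\big)/(bb')$.

**Lemma 1.** *If $j\in\mathbb N$ and $J$ is an interval of length at most $j\sigma/3$, then*
$$\int_{f^{-1}(J)}\frac{du}{m_u}\le j.\tag{3}$$
*Moreover, $\|Ah\|^2\le3\|h\|^2$ for all $h\in H$.*

*Proof.* If $j=1$, then $m_u\ge|f^{-1}(J)|$ for every $u\in f^{-1}(J)$, which gives (3). In general, cut $J$ into $j$ pieces.

For $\psi\in H$, the Cauchy–Schwarz inequality gives
$$(a_u,\psi)^2\le\frac1{m_u}\int_0^1\psi(v)^2\,\mathbf 1_{\{|f(u)-f(v)|<\sigma/2\}}\,dv .$$
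Integrate in $u$ and use (3) with $j=3$ to get $\int_0^1(a_u,\psi)^2du\le3\|\psi\|^2$. Hence $(Ah,\psi)^2\le3\|h\|^2\|\psi\|^2$. ∎

The limiting coefficients associated with $f\in H$ are
$$\bar k_u(v)=\mathbf 1_{\{f(u)=f(v)\}},\qquad\bar m_u=\|\bar k_u\|^2,\qquad\bar a_u=\bar k_u/\bar m_u,$$
with $\bar a_u=0$ when $\bar m_u=0$. The next lemma says that if particles with the same limiting position have asymptotically equal coefficients, then these coefficients converge to $\bar a_u$.

**Lemma 2.** *Let $\sigma_n\to0$, $\varepsilon_n^2/\sigma_n\to0$ and $f_n\to f$ in $H$. Define $k^n,m^n,a^n$ from $(\sigma_n,\varepsilon_n,f_n)$. Suppose that*
$$\mathbf 1_{\{f(u)=f(v)\}}\,\|a^n_u-a^n_v\|\to0\quad\text{in measure on }(0,1)^2.\tag{4}$$
*Then $1/\|a_u^n\|\to\sqrt{\bar m_u}$ in measure on $(0,1)$, and $\|a^n_u-\bar a_u\|\to0$ in measure on $\{u:\bar m_u>0\}$.*

*Proof.* By (3), for every $R>0$,
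$$\int_{\{|f_n|\le R\}}\frac{\varepsilon_n^2}{m^n_u}\,du\le\varepsilon_n^2\Big(\frac{6R}{\sigma_n}+1\Big)\to0 .$$
Since $|\{|f_n|>R\}|\le\|f_n\|^2/R^2$, it follows that
$$\frac1{\|a^n_u\|}-\sqrt{m^n_u}=\frac{\varepsilon_n}{\sqrt{m^n_u}}\to0\quad\text{in measure.}\tag{5}$$

It now suffices to show that $k^n\to\bar k$ in measure on $(0,1)^2$. Indeed, the kernels are bounded, so this gives $\|k^n_u-\bar k_u\|\to0$ and $m^n_u\to\bar m_u$ in measure, and both conclusions follow.

On $\{f(u)\ne f(v)\}$ we have $k^n\to0$ in measure, because $\sigma_n\to0$. Up to a null set, the rest of $(0,1)^2$ is the union of the countably many sets $I^2$, where $I$ is a level set of $f$ with $|I|>0$. Fix such an $I$. We must show that $k^n\to1$ in measure on $I^2$.

*Step 1: most of $I$ is mapped into a short interval.* If $|f_n(u)-f_n(v)|\ge\sigma_n$, then $a^n_u$ and $a^n_v$ have disjoint supports, so $\|a^n_u-a^n_v\|\ge\|a^n_u\|$. By (5), $\|a^n_u\|\ge1/2$ outside a set of measure $o(1)$. So by (4), such pairs $(u,v)\in I^2$ have measure $o(1)$.

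By Fubini's theorem we can therefore choose $v_n$ such that
$$I_n=\{u\in I:|f_n(u)-f_n(v_n)|<\sigma_n\}\quad\text{satisfies}\quad|I\setminus I_n|\to0 .$$
Cutting an interval of length $2\sigma_n$ into six equal parts, we find $S_n\subset I_n$ with $|S_n|\ge|I_n|/6$ and $k^n=1$ on $S_n^2$.

*Step 2: the rows of $k^n$ agree on $I$.* By (3), $\int_{I_n}du/m^n_u\le6$. Hence $\sqrt{\varepsilon_n}/m^n_u\to0$ in measure on $I$. Apply (2) to $k^n_u$ and $k^n_v$. Both terms on its right side tend to $0$ in measure on $I^2$, and $b,b'\le1+\varepsilon_n$. By bounded convergence,
$$d_n:=\iint_{I^2}\|k^n_u-k^n_v\|\,du\,dv\to0 .$$

*Step 3: symmetry.* For $u,v\in I$ and $u',v'\in S_n$, we have $k^n_{u'}(v)=k^n_v(u')$ and $k^n_{v'}(u')=1$. Hence
$$|k^n_u(v)-1|\le|k^n_u(v)-k^n_{u'}(v)|+|k^n_v(u')-k^n_{v'}(u')| .$$
Integrating over all four variables gives $|S_n|^2\iint_{I^2}|k^n-1|\le2d_n\to0$. Since $\liminf|S_n|\ge|I|/6$, the proof is complete. ∎

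## 3. Existence: proof of (a)

Write $a_u(s)$ and $A(s)$ for the coefficients built from $f=Y(s)$. Abbreviate $\int_0^t\int_0^1\xi_s(v)\,w(dv,ds)$ to $\int_0^t(\xi_s,dW_s)$. Then (1) reads
$$y(u,t)=g(u)+\int_0^t(a_u(s),dW_s).$$
By (2), coefficients $a,a'$ built from $f,f'$ satisfy
$$\|a_u-a'_v\|\le L\big(|f(u)-f'(v)|+\|f-f'\|\big),\qquad L=\operatorname{Lip}(\varphi_\sigma)/\varepsilon.\tag{6}$$

Let $\mathcal S$ be the Banach space of continuous adapted real processes with norm $(\mathbb E\sup_t|x_t|^2)^{1/2}$. The adapted elements of $L_2(\Omega;\mathbb X)$ form the space $L_2((0,1);\mathcal S)$. Since $\|a_u\|^2\le1/\varepsilon$, the right side of (1) defines a map $\Psi$ of this space into itself. Put
$$\Delta_t(x,x')=\mathbb E\int_0^1\sup_{s\le t}|x(u,s)-x'(u,s)|^2du.$$
Doob's inequality and (6) give $\Delta_t(\Psi x,\Psi x')\le16L^2\int_0^t\Delta_s(x,x')\,ds$. So some power of $\Psi$ is a contraction, and $\Psi$ has a unique fixed point $y$.

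This gives (1) for almost every $u$. For the remaining $u\in(0,1)$, define $y(u,\cdot)$ by solving (1), which is a scalar Lipschitz equation once $Y$ is known.

For $u<v$, the difference $Z=y(v,\cdot)-y(u,\cdot)$ satisfies $dZ=Z\,dM$, where
$$dM=\mathbf 1_{\{Z\ne0\}}Z^{-1}(a_v-a_u,dW).$$
By (6), $d\langle M\rangle\le L^2dt$. Therefore $Z=Z_0\exp(M-\frac12\langle M\rangle)\ge0$. By Fubini's theorem, almost surely $y(u,\cdot)\le y(v,\cdot)$ for almost all pairs $u<v$. Thus $y\in\mathbb X^\uparrow$. ∎

## 4. Tightness: proof of (b)

**Lemma 3.** *Let $Z\ge0$ be a continuous square-integrable martingale with deterministic initial value $z$.*

1. *If $d\langle Z\rangle\le3\,dt$, then $\mathbb EZ_T^2\le z^2+3z\sqrt T$.*
2. *For every $\eta>0$, $\ \mathbb E\int_0^T\mathbf 1_{\{Z\le\eta\}}\,d\langle Z\rangle\le6\eta^2$.*

*Proof.* In part 1 the bracket is bounded, so $Z$ has all moments. Itô's formula gives
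$$\mathbb EZ_T^3=z^3+3\,\mathbb E\int_0^TZ\,d\langle Z\rangle\le z^3+9zT.$$
By Cauchy–Schwarz, $\mathbb EZ_T^2\le(\mathbb EZ_T\;\mathbb EZ_T^3)^{1/2}\le z\sqrt{z^2+9T}\le z^2+3z\sqrt T$.

For part 2, Itô's formula for $e^{-Z/\eta}\in[0,1]$ gives $\mathbb E\int_0^Te^{-Z/\eta}d\langle Z\rangle\le2\eta^2$. Now use $2e<6$. ∎

Let $y=y_{\sigma,\varepsilon}$ and $h\in H$. By the stochastic Fubini theorem and Lemma 1, $(Y,h)$ is a martingale with
$$d\langle(Y,h)\rangle_t=\|A(t)h\|^2dt\le3\|h\|^2dt.\tag{7}$$
The Burkholder–Davis–Gundy inequality then gives, with an absolute constant $C$,
$$\mathbb E\,(Y(t)-Y(s),h)^4\le C\|h\|^4|t-s|^2.\tag{8}$$

Let $e_0=1,e_1,e_2,\dots$ be the Haar basis of $H$. A Haar function of level $j\ge0$ equals $-2^{j/2}$ on the left half of a dyadic interval of length $2^{-j}$, equals $2^{j/2}$ on the right half, and vanishes elsewhere. Since $Y(t)$ is non-decreasing, **the martingale $(Y,e_i)$ is non-negative for every $i\ge1$**. With $c_i=(g,e_i)$, Lemma 3 and (7) give
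$$\mathbb E\,(Y(T),e_i)^2\le c_i^2+3\sqrt T\,c_i\qquad(i\ge1).\tag{9}$$

The $c_i$ are summable. Let $G_1\le\dots\le G_{2^{j+1}}$ be the integrals of $g$ over the consecutive dyadic intervals of length $2^{-j-1}$. The coefficients of level $j$ add up to
$$2^{j/2}\sum_{l=1}^{2^j}(G_{2l}-G_{2l-1})\le2^{j/2}(G_{2^{j+1}}-G_1)\le2^{j/2}\int_{\{u\wedge(1-u)\le2^{-j-1}\}}|g(u)|\,du .$$
Summing the geometric series in $j$ under the integral gives $\sum_{i\ge1}c_i\le3\Lambda(g)$.

Put $y^N(u,t)=\sum_{i\le N}(Y(t),e_i)\,e_i(u)$. For each $u$, the difference $y(u,\cdot)-y^N(u,\cdot)$ is a martingale. By Doob's inequality, Parseval's identity and (9),
$$\mathbb E\|y-y^N\|_{\mathbb X}^2\le4\sum_{i>N}\big(c_i^2+3\sqrt T\,c_i\big).$$
This tends to $0$ as $N\to\infty$, uniformly in $\sigma$ and $\varepsilon$.

By (8) and Kolmogorov's criterion, each coefficient $(Y,e_i)$ is tight in $C[0,T]$ as $\sigma,\varepsilon$ vary. So $y^N$ is tight in $\mathbb X$ for each $N$. The laws of the $y_{\sigma,\varepsilon}$ are therefore totally bounded in the Prokhorov metric. As $\mathbb X$ is complete and separable, they are tight. ∎

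We record two estimates for the next section. Itô's isometry, Parseval's identity, (7) for $e_0$, and (9) give
$$\mathbb E\int_0^T\!\!\int_0^1\|a_u(s)\|^2du\,ds=\mathbb E\|Y(T)-g\|^2\le K:=3T+9\sqrt T\,\Lambda(g).\tag{10}$$
Part 2 of Lemma 3, applied to $y(v,\cdot)-y(u,\cdot)$ for $u<v$, gives
$$\mathbb E\int_0^T\!\!\iint_{(0,1)^2}\mathbf 1_{\{|y(u,s)-y(v,s)|\le\eta\}}\,\|a_u(s)-a_v(s)\|^2\,du\,dv\,ds\le6\eta^2.\tag{11}$$

## 5. The limit as an $H$-valued martingale

Let $y_n=y_{\sigma_n,\varepsilon_n}\Rightarrow y$ be as in (c), with coefficients $a^n_u(s)$ and $A_n(s)$. By Skorokhod's representation theorem, we may assume that $y_n\to y$ in $\mathbb X$ almost surely. The statements (7), (8), (10) and (11) remain valid in the filtration generated by $Y_n$, because there they depend only on the law of $y_n$.

Clearly $y\in\mathbb X^\uparrow$ and $Y(0)=g$ almost surely, which gives (C1). Since $\mathbb E\|Y_n(t)-g\|^2\le K$ for all $t\le T$, Fatou's lemma gives $\mathbb E\|Y(t)-g\|^2\le K$. Let $\bar a_u(s)$ be the limiting coefficient built from $Y(s)$, and note that $\bar m_u(s)=m(u,s)$.

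**Convergence of the coefficients.** Let $\nu=\mathbb P\otimes ds\otimes du\otimes dv$ and $E=\{y(u,s)=y(v,s)\}$. By (11), for all $\lambda,\eta>0$,
$$\nu\big(E\cap\{\|a^n_u(s)-a^n_v(s)\|>\lambda\}\big)\le\nu\big(E\cap\{|y_n(u,s)-y_n(v,s)|>\eta\}\big)+\frac{6\eta^2}{\lambda^2}.$$
Let $n\to\infty$ and then $\eta\to0$. This shows that $\mathbf 1_E\|a^n_u(s)-a^n_v(s)\|\to0$ in $\nu$-measure. Passing to a subsequence, we may assume that the convergence holds $\nu$-almost everywhere.

Lemma 2 now applies to $f_n=Y_n(s)$ and $f=Y(s)$ for almost every $(\omega,s)$. By bounded convergence, its conclusions hold in measure on $\Omega\times[0,T]\times(0,1)$. The first conclusion, with (10) and Fatou's lemma, gives
$$\mathbb E\int_0^T\!\!\int_0^1\frac{du\,ds}{m(u,s)}\le K.\tag{12}$$
In particular $m>0$ almost everywhere, so the second conclusion gives $a^n\to\bar a$ in measure. By (10) the sequence $a^n$ is bounded in $L_2$. It therefore converges in $L_1(\Omega\times[0,T]\times(0,1);H)$.

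**Convergence of the brackets.** For bounded $h$, put $\bar A(s)h=\int_0^1h(u)\,\bar a_u(s)\,du$, a Borel function of $Y(s)$. We have just shown that $A_nh\to\bar Ah$ in $L_1(\Omega\times[0,T];H)$. Since $\|A_nh\|^2\le3\|h\|^2$, bounded convergence gives
$$\int_0^t\|A_n(s)h\|^2ds\to\int_0^t\|\bar A(s)h\|^2ds\quad\text{in }L_1(\Omega).$$
Also $(Y_n(t),h)\to(Y(t),h)$ in $L_2(\Omega)$ for every $h\in H$, by (8).

Take the increments over $[s,t]$ of the martingales
$$(Y_n,h)\qquad\text{and}\qquad(Y_n,h)^2-\int_0^\cdot\|A_n(r)h\|^2dr,$$
with $h$ bounded in the second. Multiply by a bounded continuous function of $Y_n(s_1),\dots,Y_n(s_l)$, where all $s_i\le s$. The expectations vanish, and the convergences above let us pass to the limit.

The first martingale yields (C2). The second yields, after polarization,
$$\langle(Y,h),(Y,h')\rangle_t=\int_0^t(\bar A(s)h,\bar A(s)h')\,ds\qquad\text{for bounded }h,h'.\tag{13}$$

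## 6. Individual particles: proof of (c) and (d)

For $u\in(0,1)$ and small $\delta\ne0$, let $h_{u,\delta}$ be the uniform probability density on the interval between $u$ and $u+\delta$. Set
$$y^\delta(u,t)=(Y(t),h_{u,\delta}).$$
This is a continuous square-integrable martingale in $t$, and it is non-decreasing in $\delta$. We choose the version
$$y(u,t)=\lim_{\delta\downarrow0}y^\delta(u,t),\qquad\text{so that}\qquad y(u-,t)=\lim_{\delta\uparrow0}y^\delta(u,t).$$
By Lebesgue's differentiation theorem for $C[0,T]$-valued functions, this does not change $y$ as an element of $\mathbb X$. The version is adapted, and $y(\cdot,t)$ is the non-decreasing càdlàg representative of $Y(t)$.

**Martingale property.** Fix $u$. The variables $y^\delta(u,T)$ with $|\delta|\le\delta_0$ lie between the two square-integrable variables $y^{\pm\delta_0}(u,T)$. So at time $T$ both limits above hold in $L_2(\Omega)$. By Doob's inequality, $y(u,\cdot)$ and $y(u-,\cdot)$ are continuous square-integrable martingales. By the Kunita–Watanabe inequality, for all $u,v,t$,
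$$\langle y^\delta(u,\cdot),y^\delta(v,\cdot)\rangle_t\to\langle y(u,\cdot),y(v,\cdot)\rangle_t\quad\text{in }L_1(\Omega)\text{ as }\delta\downarrow0.\tag{14}$$

Let $D\subset(0,1)$ be the countable set consisting of the rationals, the jump points of $g$, and the endpoints of the level intervals of $g$ of positive length. From now on we work on an event of probability one on which the following hold.

- (i) For $u\in D$, the paths $y(u,\cdot)$ and $y(u-,\cdot)$ are continuous.
- (ii) For $u<v$ in $D$, the non-negative martingale $y(v,\cdot)-y(u,\cdot)$ stays at $0$ after its first zero.
- (iii) $\int_0^1du/m(u,s)<\infty$ for almost every $s$. This comes from (12).

By (ii), monotonicity and right-continuity,
$$y(\cdot,s)\text{ constant on }(p,q)\ \Longrightarrow\ y(\cdot,t)\text{ constant on }[p,q)\cap(0,1)\text{ for all }t\ge s.\tag{15}$$

**Finitely many steps.** Let $s$ be as in (iii). Almost every $u$ lies in a level interval of $y(\cdot,s)$ of positive length, and each such interval contributes exactly $1$ to $\int_0^1du/m(u,s)$. So finitely many of these intervals cover $(0,1)$, apart from finitely many points. By (15), $y(\cdot,t)$ is a step function for all $t\ge s$. Since $s$ can be arbitrarily small, (C3) follows.

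**Coalescence.** Suppose $u<v$ and $y(u,s)=y(v,s)$. If $y(\cdot,s)$ is constant on some interval $[v,v+\delta)$, then (15) gives $y(u,t)=y(v,t)$ for all $t\ge s$.

Otherwise $s=0$ by (C3), and $v$ is the right endpoint of a level interval of $g$ of positive length. So $v\in D$. Choose a rational $v'\in(u,v)$. Then $y(u,\cdot)=y(v',\cdot)$ by (15), and $y(v',\cdot)=y(v,\cdot)$ by (ii).

**Path regularity.** We claim that $y(u,\cdot)$ and $y(u-,\cdot)$ are continuous for all $u\in(0,1)$ simultaneously. Let $s>0$. By (C3) and (15), for small $\delta>0$ these paths coincide on $[s,T]$ with $y^{\delta}(u,\cdot)$ and $y^{-\delta}(u,\cdot)$ respectively. So they are continuous on $(0,T]$.

Continuity at $0$ is given by (i) when $u\in D$. If $u\notin D$, then $g$ is continuous at $u$, and it suffices to let $t\downarrow0$ and then $\delta\downarrow0$ in
$$y^{-\delta}(u,t)\le y(u-,t)\le y(u,t)\le y^\delta(u,t).$$
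This proves the claim.

By Dini's theorem, the monotone limits $y(v,\cdot)\to y(u,\cdot)$ as $v\downarrow u$ and $y(v,\cdot)\to y(u-,\cdot)$ as $v\uparrow u$ are uniform on $[0,T]$. This completes (C4).

**Brackets.** Fix $u,v\in(0,1)$ and $0<r<t$. By (C3) and (15), almost surely, for all sufficiently small $\delta>0$,
$$\bar A(s)h_{u,\delta}=\bar a_u(s)\quad\text{and}\quad\bar A(s)h_{v,\delta}=\bar a_v(s)\qquad\text{for all }s\in[r,T].$$
So (13) and (14) give
$$\langle y(u,\cdot),y(v,\cdot)\rangle_t-\langle y(u,\cdot),y(v,\cdot)\rangle_r=\int_r^t(\bar a_u(s),\bar a_v(s))\,ds=\int_r^t\frac{\mathbf 1_{\{y(u,s)=y(v,s)\}}}{m(u,s)}\,ds .$$
By continuity and coalescence, the indicator equals $\mathbf 1_{\{\tau_{u,v}\le s\}}$ for $s<T$. Letting $r\downarrow0$ gives (C5) by monotone convergence. This proves (c). ∎

**Proof of (d).** The sequence $(\varepsilon_j)$ exists by (b) and diagonal extraction. The laws of the $y_\sigma$ lie in the compact closure of the family in (b), so they are tight.

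Suppose that $\sigma_n\to0$ and $y_{\sigma_n}\Rightarrow y$. Choose $j(n)$ so large that $\varepsilon_{j(n)}\le\sigma_n$ and the laws of $y_{\sigma_n,\varepsilon_{j(n)}}$ and $y_{\sigma_n}$ are within Prokhorov distance $1/n$. Then $y_{\sigma_n,\varepsilon_{j(n)}}\Rightarrow y$, and (c) applies. ∎

This completes the proof of Theorem A, and with it of Marx's theorem.

## 7. Sharpness: proof of Theorem B

This section is not needed for Theorem A. It uses the time-change comparison of [3, Lemma 4.1], here to obtain a lower bound.

Let $y$ satisfy (C1)–(C5). By right-continuity, $y(\cdot,t)$ is non-decreasing and $y(u,0)=g(u)$ for all $u\in(0,1)$. For $j\ge1$ put
$$u_j=1-2^{-j},\qquad Z^j=y(u_{j+1},\cdot)-y(u_j,\cdot),\qquad z_j=g(u_{j+1})-g(u_j).$$
Until $Z^j$ hits $0$, we have $m(u_{j+1},s)\le2^{-j}$, and so $d\langle Z^j\rangle\ge2^jds$ by (C5).

By the Dambis–Dubins–Schwarz theorem, $Z^j=B_{\langle Z^j\rangle}$ for a Brownian motion $B$ started at $z_j$, possibly on an enlarged space. Let $\tau$ be the first zero of $B$, and let $r=2^jT$. Then $\langle Z^j\rangle_T\ge\tau\wedge r$. The reflection principle gives $\mathbb P(\tau>r)\le z_j/\sqrt r$. If $z_j>0$, optional stopping and Cauchy–Schwarz therefore give
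$$\mathbb E(Z^j_T)^2\ge z_j^2+\mathbb E(\tau\wedge r)=\mathbb EB_{\tau\wedge r}^2\ge\frac{z_j^2}{\mathbb P(\tau>r)}\ge2^{j/2}\sqrt T\,z_j .$$
The resulting bound is trivial when $z_j=0$.

On the interval $[u_{j+1},u_{j+2})$, which has length $2^{-j-2}$, we have $y(u,T)-y(\frac12,T)\ge Z^j_T\ge0$. By (C2) and (C4),
$$\frac{\sqrt T}4\sum_{j\ge1}2^{-j/2}z_j\le\mathbb E\,\|Y(T)-y(\tfrac12,T)\|^2<\infty .$$
Finally, $0\le g(u)-g(\frac12)\le\sum_jz_j\mathbf 1_{\{u\ge u_j\}}$ on $[\frac12,1)$. Hence
$$\int_{1/2}^1\frac{g(u)-g(\frac12)}{\sqrt{1-u}}\,du\le2\sum_{j\ge1}2^{-j/2}z_j<\infty .$$
The same argument with the points $2^{-j}$ treats $(0,\frac12]$. Thus $\Lambda(g)<\infty$. ∎
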